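\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}

\title{\bf Bethe Ansatz Thermodynamics of the Closed $U_q[sl(2)]$ Temperley-Lieb Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We carry the Bethe ansatz solution of the closed $U_q[sl(2)]$ invariant Temperley-Lieb chains to the thermodynamic limit, at finite temperature and in a magnetic field. We prove that, for every spin, the nonlocal closing term changes the bulk free energy and produces infinitely many first-order phase transitions at positive temperature.
\end{abstract}

\section{Introduction}

The Temperley-Lieb algebra relates a family of spin-$s$ chains to the XXZ chain, and with open ends all of them are invariant under $U_q[sl(2)]$ \cite{PS,BK}. An ordinary periodic bond destroys this symmetry. Martin \cite{Martin} and Karowski and Zapletal \cite{KZ} found a closure that preserves it. In terms of the Temperley-Lieb generators $U_n$ it reads
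\begin{equation}
{\cal H}=\sum_{n=1}^{N-1}U_n+GU_{N-1}G^{-1},\qquad G=(Q-U_1)\cdots(Q-U_{N-1}), \label{H}
\end{equation}
where $\delta=Q+Q^{-1}=[2s+1]_q$ and $[n]_q=(q^n-q^{-n})/(q-q^{-1})$. Grosse {\it et al.} \cite{GPPR} treated $s=1/2$. Lima-Santos and Ghiotto \cite{LG} obtained Bethe equations for every $s$ (see also \cite{GM}). For $p$ pseudoparticles these are XXZ equations with the twist $Q^{N-2p+2}$.

Those results concern a finite chain. The later progress on Temperley-Lieb chains has been mostly for local boundary conditions. Aufgebauer and Kl\"umper \cite{AK} found the multiplicities for open and ordinary periodic chains, and reduced their thermodynamics in a field to that of the XXZ chain; see also \cite{NP,FN}. For real $q$ such chains are Hermitian and of finite range, so they have no phase transition at positive temperature \cite{Araki}. The closing term in (\ref{H}) is neither Hermitian nor local, and its twist is exponentially large in $N$. We know of no earlier result on the resulting free energy.

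Our aim is to determine it. We take $N$ even and $q>0$, and exclude only $s=1/2$, $q=1$, so that $\delta>2$. Replacing $Q$ by $Q^{-1}$ transposes $\cal H$, so we set $Q=e^\eta>1$ and $v=Q-Q^{-1}$. The antiferromagnetic chain $-{\cal H}-hS^z$ at temperature $T=1/\beta$ has
\begin{equation}
Z_N=\Tr e^{\beta({\cal H}+hS^z)},\qquad \varphi=\lim_{N\to\infty}\frac1N\log Z_N ,
\end{equation}
and the free energy per site is $-T\varphi$. Define $x\geq1$ by $x+x^{-1}=\sum_{m=-s}^se^{\beta hm}$. We prove the following.

(i) For all $T,h>0$ one has $Z_N>0$, the limit exists, and $\varphi=\max_{w\geq0}\Phi_w$. Here $w$ is an integer winding number, each $\Phi_w$ is real analytic, and $\Phi_0$ is the value of $\varphi$ for the open chain.

(ii) In the region (\ref{B}), $\Phi_w$ is given exactly by the unique solution of the Bethe equations (\ref{Y})--(\ref{holes}). For $s\geq1$ and $2sh>\delta+2$ this covers all $w$ at once, for $T$ up to a constant times $2sh-\delta-2$.

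(iii) The closed chain saturates at $2sh=2\delta$, whereas the open chain is already saturated for $2sh>\delta+2$. For each field in between, $\varphi$ is singular at arbitrarily low temperatures. There are $c,T_0>0$ such that for $T<T_0$ first-order transitions occur on the lines
\begin{equation}
h_w(T)=\frac{\delta-(2w-1)\eta T}{s}+O(w^2T^2),\qquad 1\leq w\leq c/T. \label{lines}
\end{equation}
The magnetization per site jumps there by $(2sT/v)(1+O(wT))$. On cooling at a fixed field slightly below $\delta/s$ one crosses infinitely many of these lines.

(iv) Always $0\leq\varphi-\Phi_0\leq\log x$. At zero field the closure therefore has no effect on the free energy as $T\to0$, and none at any $T$ if $s=1/2$.

We use the quantum transfer matrix \cite{Suzuki,Koma} and its nonlinear integral equations \cite{Klumper,DdV}. These equations have been justified at high temperature \cite{GGKS}, and their low-temperature solvability has been established in the massless regime \cite{FGK}. Here we need the dominant eigenvalue of every sector at low temperature, and we identify it by continuation from free fermions. A large real twist acts like the imaginary vector potential of Hatano and Nelson \cite{HN}. For other non-Hermitian chains, dominant windings of world lines have been seen in simulations \cite{HFZ} and used to construct order at finite temperature \cite{WDZ}.

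\section{The Temperley-Lieb chains and their winding sectors}

\subsection{Reduction to twisted XXZ chains}

The spectral equivalences of this subsection are known in substance \cite{PS,MS,GPPR,AK}. We derive the form that we need.

On sites $n,n+1$ we have $U_n=|\omega\rangle\langle\omega|$ with $\omega=\sum_i(-1)^{s-i}q^i|i,-i\rangle$. Multiplying $|i\rangle$ by $(-1)^{s-i}$ on the odd sites removes the signs. A product of the $U_n$ is then a planar diagram with cups $|\omega\rangle$ and caps $\langle\omega|$. Zigzags can be straightened, and $e^{\beta hS^z}$ fixes $\omega$. The trace of the diagram against $e^{\beta hS^z}$ is thus evaluated by closing it in an annulus. Contractible loops give $\delta$ and the others give $x+x^{-1}$. The same numbers arise for spin $1/2$ with
\[
\omega=Q^{1/2}|\up\dn\rangle+Q^{-1/2}|\dn\up\rangle
\]
and the weight $x^{\sum\sigma^z_n}$. We may therefore work in that representation. Let $V_k$ be its sector $\sum\sigma_n^z=k=N-2p$.

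Put $J=-Q^{-\sigma^z}$ and $E=\sum_nJ^{\otimes(n-1)}\otimes\sigma^+\otimes1^{\otimes(N-n)}$. This is the raising generator of $U_{-Q}[sl(2)]$, and it commutes with all $U_n$. For $k\geq0$ it maps $V_k$ onto $V_{k+2}$. Its kernel in $V_k$ consists of the highest weight vectors of multiplets with character $[k+1]_x$.

Split off the last site, $f=f_\up\otimes\up+f_\dn\otimes\dn$. The factor $Q-U_n$ acts as $Q$ on parallel spins, and sends $|\up\dn\rangle$ to $-|\dn\up\rangle$ and $|\dn\up\rangle$ to $v|\dn\up\rangle-|\up\dn\rangle$. Carrying the last spin to the left, we find
\begin{align}
Gf&=\up\otimes Df_\up+\dn\otimes D\big(J^{\otimes(N-1)}f_\dn+(1-Q^{-2})Ef_\up\big),\nonumber\\
Ef&=\big(Ef_\up+J^{\otimes(N-1)}f_\dn\big)\otimes\up+Ef_\dn\otimes\dn , \label{GE}
\end{align}
with $D={\rm diag}(Q,-1)^{\otimes(N-1)}$. Define the twisted shift $P_\tau f=\up\otimes f_\up+\tau^{-1}\dn\otimes f_\dn$, and let $H(\tau)=\sum_{n<N}U_n+P_\tau U_{N-1}P_\tau^{-1}$. This is the XXZ ring
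\begin{equation}
H(\tau)=\sum_{n=1}^N\Big[\sigma_n^+\sigma_{n+1}^-+\sigma_n^-\sigma_{n+1}^++\frac\Delta4(1-\sigma_n^z\sigma_{n+1}^z)\Big],\qquad\Delta=\delta, \label{XXZ}
\end{equation}
in which the two hops across the last bond carry the factors $\tau^{\mp1}$.

For $f\in V_k$ we have $J^{\otimes(N-1)}f_\dn=-Q^{-k-1}f_\dn$. With $\tau=Q^{k+2}$, equations (\ref{GE}) then give
\[
G=(-1)^pQ^{N-1-p}P_\tau\ \ \text{on }V_k\cap\ker E,\qquad EP_\tau=-Q^{-1}P_{\tau/Q^2}E\ \ \text{on }V_k .
\]
Hence ${\cal H}=H(Q^{k+2})$ on $V_k\cap\ker E$, which is the twist of \cite{LG}. The quotient by this kernel carries $H(Q^k)$ on $V_{k+2}$. Writing $t_k(\tau)=\Tr_{V_k}e^{\beta H(\tau)}$, we obtain
\begin{equation}
Z_N=\sum_{k=0,2,\dots,N}[k+1]_x\big(t_k(Q^{k+2})-t_{k+2}(Q^k)\big). \label{Zk}
\end{equation}
The same formula holds for any polynomial in $\cal H$, so it accounts for the whole spectrum with its multiplicities.

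\subsection{Winding sectors}

Expand $t_k$ in world lines of down spins. Each configuration has a winding number $w$, the net number of hops to the right across any one bond. Thus $t_k(\tau)=\sum_wZ(k,w)\tau^{-w}$ with $Z(k,w)\geq0$. By reflection and spin reversal, $Z(k,w)$ is even in $k$ and in $w$ separately.

The substitution $k\to-k-2$ in the negative terms of (\ref{Zk}) gives $Z_N=\sum_{k\in2\mathbb Z}[k+1]_xt_k(Q^{k+2})$. Set $\Xi_w(y)=\sum_kZ(k,w)y^k$ and assume $x>1$. Expanding $[k+1]_x$, and changing the sign of $w$ in its second term, we get
\begin{equation}
Z_N=\sum_{w\in\mathbb Z}c_w\,\Xi_w(xQ^w),\qquad c_w=\frac{xQ^{2w}-x^{-1}Q^{-2w}}{x-x^{-1}} . \label{Zw}
\end{equation}
The large twist has become a magnetic field that depends on the winding.

Some $c_w$ may be negative, but they cause no essential cancellation. Since $\Xi_w(y)$ increases with $|\log y|$, we have $0\leq\Xi_{-w}(xQ^{-w})\leq\Xi_w(xQ^w)$ for $w\geq1$. Moreover $c_w\geq1$ and $c_w+c_{-w}=Q^{2w}+Q^{-2w}$. Pairing $w$ with $-w$ gives
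\begin{equation}
\sum_{w\geq0}\Xi_w(xQ^w)\leq Z_N\leq C_x\sum_{w\geq0}Q^{2w}\,\Xi_w(xQ^w), \label{two}
\end{equation}
with $C_x$ independent of $N$.

To control large $w$, take $\tau=(2Q)^N$ and spread it evenly over the bonds by a diagonal similarity. The resulting Hamiltonian has norm at most $N(2Q+\delta/2)$. Since $Z(k,w)\leq\tau^{-w}t_k(\tau)$,
\begin{equation}
\Xi_w(xQ^w)\leq\big(2^{1-w}x\,e^{\beta(2Q+\delta/2)}\big)^N ,\qquad w\geq0. \label{tail}
\end{equation}

\subsection{The thermodynamic limit}

From now on we allow any $\Delta\in[0,\delta]$ in (\ref{XXZ}). Each bond term is a sum $\sum_\alpha g_\alpha A_\alpha\otimes B_\alpha$ of two hops, with $g_\alpha=1$, and two products of opposite spin projectors, with $g_\alpha=\Delta/2$.

In the time-ordered expansion of the exponential, each bond carries a finite set $\gamma$ of marks $(t,\alpha)$ with $t\in[0,1]$. We integrate over these sets with the Lebesgue measure on the ordered times. Put $m(\gamma)=\prod_{(t,\alpha)\in\gamma}\beta g_\alpha$ and
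\begin{equation}
K(\gamma,\gamma')=\sqrt{m(\gamma)m(\gamma')}\;{\rm tr}_{\mathbb C^2}\Big[y^{\sigma^z}\,{\cal T}\prod_\gamma B_\alpha\prod_{\gamma'}A_\alpha\Big],
\end{equation}
where $\cal T$ is time ordering. The trace lies between $0$ and $y+y^{-1}$. So $K$ is a nonnegative Hilbert-Schmidt kernel, analytic in $\beta,y>0$. It conserves $w$, and its restriction $K_w$ to that sector satisfies $\Xi_w(y)=\Tr K_w^N$. Let $\Lambda_w(y)$ be the spectral radius of $K_w$.

For $\Delta>0$ we claim that, for almost all $\gamma,\gamma''$ in the sector, $K_w^n(\gamma,\gamma'')>0$ for every large $n$. Indeed, $K(\gamma,\gamma')>0$ exactly when the spin between the two bonds has a periodic history compatible with all the marks. This depends only on their order in time. Any $\gamma$ can be followed by a $\gamma'$ made of hops only, because such hops can flip the spin wherever $\gamma$ requires.

Read a set of hops as a cyclic word in the letters right and left. It can be followed by the word that has one copy of a letter between any two consecutive occurrences of that letter, and nothing else. This shortens the word until $|w|$ equal hops remain. In each further step their times can be advanced by any amounts smaller than the gaps between them. Two sets of $|w|$ equal hops are thus joined in any large number of steps: lift the times to $\mathbb R$, make the second set later by an integer shift, and interpolate linearly. The same reduction works from the side of $\gamma''$, and the claim follows.

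For an irreducible, compact, nonnegative kernel the spectral radius is a positive, algebraically simple eigenvalue with a positive eigenfunction \cite[V.5--6]{Schaefer}. If $K_wf=\lambda f$ and $|\lambda|=\Lambda_w$, equality holds in $|K_w^nf|\leq K_w^n|f|$ for all $n$, and the claim forces $\lambda=\Lambda_w$. Therefore $\Lambda_w$ is real analytic in $(\beta,y)$, and $\Xi_w/\Lambda_w^N\to1$. With (\ref{two}) and (\ref{tail}) we arrive at
\begin{equation}
\varphi=\max_{w\geq0}\Phi_w,\qquad\Phi_w=\log\Lambda_w(xQ^w)\big|_{\Delta=\delta}. \label{max}
\end{equation}
By (\ref{tail}), locally only finitely many $w$ compete. The fully polarized state gives $\Phi_0\geq\log x$.

For $|\tau|=1$ the closing term of $H(\tau)$ is Hermitian and lies between $0$ and $\delta$. The partition function $Z_N^{\rm op}$ of the open chain thus obeys $Z_N^{\rm op}\leq\sum_w\Xi_w(x)\tau^{-w}\leq e^{\beta\delta}Z_N^{\rm op}$. Averaging over $\tau$ shows that $\Phi_0$ is the open chain value. This proves (i).

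\section{The coordinate Bethe ansatz in the crossed channel}

Divide $[0,1]$ into $M$ equal cells, and put $\eps=\beta/M$ and $c=(1+\Delta\eps+\eps^2)^{1/2}$. Define $K^{(M)}$ like $K$, with three changes. At most one mark per bond is allowed in a cell, $\Delta/2$ is replaced by $(c-1)/\eps$, and within a cell the left bond acts first. By dominated convergence $K^{(M)}\to K$ in Hilbert-Schmidt norm. Hence the spectral radii converge, $\Lambda_w^{(M)}\to\Lambda_w$.

The kernel $K^{(M)}$ factors through the history of one spin. Let $a_j$ be that spin at the start of cell $j$, and $b_j$ its value after the left bond has acted. Reversing the two factors gives a matrix with the same nonzero eigenvalues,
\begin{equation}
W(a,b;a',b')=y^{a_1}\prod_{j=1}^M\langle a_{j+1},b_j'|\,g\,|b_j,a_j'\rangle,\qquad a_{M+1}=a_1 .
\end{equation}
Here $g$ equals $1$ on parallel spins and $\left(\begin{smallmatrix}c&\eps\\ \eps&c\end{smallmatrix}\right)$ on antiparallel ones. This is a light-cone six-vertex transfer matrix \cite{light}.

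On a ring of $2M$ positions, put a pseudoparticle at $2j-1$ if $a_j=\dn$, and at $2j$ if $b_j=\up$. The sector $w$ has $n=M-w$ pseudoparticles. Reading off the six weights, we find that $W$ is $y\eps^M$ times a layer of gates $\cal G$ followed by the shift $l\to l+1$. A pseudoparticle shifted from $2M$ to $1$ gains the factor $y^{-2}$. The gates act on the pairs $(2j-1,2j)$. They fix empty and full pairs, and act on a single pseudoparticle by
\begin{equation}
\begin{pmatrix}\tilde c&\tilde b\\ \tilde b&\tilde c\end{pmatrix},\qquad\tilde b=\frac1\eps,\quad\tilde c=\frac c\eps,\quad\tilde c^2=1+\Delta\tilde b+\tilde b^2 .
\end{equation}
The matrix $W^{2M}$ has a positive diagonal and allows every single hop. So $W$ is primitive in each sector, and $\Lambda_w^{(M)}$ is simple, strictly dominant and analytic in $\Delta$ and $y$.

\subsection{One-pseudoparticle eigenstates}

Consider the plane wave
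\begin{equation}
\phi_\xi(2j+1)=\kappa^j(1-\tilde b\xi),\quad\phi_\xi(2j+2)=\kappa^j\tilde c\,\xi,\quad\kappa(\xi)=\frac{\xi\,(1+(\eps+\Delta)\xi)}{\eps-\xi}.
\end{equation}
A gate sends this pair of values to $\kappa^j\tilde c$ and $\kappa^j(\tilde b+(1+\Delta\tilde b)\xi)$. In other words,
\begin{equation}
({\cal G}\phi_\xi)(l)=\xi^{-1}\phi_\xi(l+1). \label{one}
\end{equation}

\subsection{General eigenstates}

Let $R(\xi,\xi')=1+\xi\xi'+\Delta\xi$. For $l_1<\dots<l_n$ set
\begin{equation}
\Psi(l)=\sum_{\pi\in S_n}{\rm sgn}\,\pi\prod_{i<j}R(\zeta_{\pi i},\zeta_{\pi j})\prod_i\phi_{\zeta_{\pi i}}(l_i). \label{Psi}
\end{equation}
Pseudoparticles in different gates evolve by (\ref{one}). Two in the same gate stay fixed. For the first gate, the difference between these two rules is
\[
({\cal G}\phi_\xi)(1)\,({\cal G}\phi_{\xi'})(2)-\phi_\xi(1)\phi_{\xi'}(2)=\tilde b\tilde c\,R(\xi',\xi),
\]
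and for the other gates it has an extra symmetric factor. It cancels in (\ref{Psi}) between permutations that differ by exchanging these two pseudoparticles. No gate holds three, so $({\cal G}\Psi)(l)=\Psi(l+1)/\prod_j\zeta_j$.

The boundary condition is $\Psi(l_2,\dots,l_n,l_1+2M)=y^2\Psi(l_1,\dots,l_n)$. It holds if
\begin{equation}
\kappa(\zeta_i)^M=(-1)^{n-1}y^2\prod_{j=1}^n\frac{R(\zeta_i,\zeta_j)}{R(\zeta_j,\zeta_i)},\qquad i=1,\dots,n, \label{BAE}
\end{equation}
and then
\begin{equation}
W\Psi=y\,\eps^M(\zeta_1\cdots\zeta_n)^{-1}\Psi . \label{ev}
\end{equation}

\subsection{The integral equation}

Let $\cal D$ be the open disc with diameter $[-\rho,1]$, where $0<\rho<1/(\delta+1)$, and let $\cal C$ be its boundary. On $\cal C$ we have $\Re\xi\leq1$ and $\Re\xi^{-1}\leq1$.

The function $R$ has no zero on $\overline{\cal D}\times\overline{\cal D}$. Indeed, $-\Delta-\xi'$ lies in the open disc with diameter $[-1/\rho,1]$, and $1/\xi$ does not. Hence
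\[
\theta(\xi,\xi')=\log R(\xi,\xi')-\log R(\xi',\xi)
\]
is holomorphic near that set, with $\theta(\xi,\xi)=0$.

We need an upper bound on $\Re\theta$. Take first $\rho=0$, so that $|\xi'-\frac12|\leq\frac12$ and $\Re\xi\geq|\xi|^2$. For $A=\xi+\Delta$ we have $|A|-\Re A\leq\frac14$, and so
\[
|R(\xi',\xi)|\geq\Big|1+\frac A2\Big|-\frac{|A|}2\geq\frac{1+\Re A}{1+|A|}\geq\frac45 .
\]
Also $|R(\xi,\xi')|\leq\delta+2$. By continuity we can fix $\rho>0$ so that, for all $\Delta\in[0,\delta]$,
\begin{equation}
\Re\theta<\vartheta:=\log\big(1.3\,(\delta+2)\big).
\end{equation}
If $\delta\geq3$, then $Q^2=\delta Q-1>\delta^2-\delta/2-1\geq e^\vartheta$, that is, $\vartheta<2\eta$.

Let $X(z)$ be the root of $X+X^{-1}=z$ with $|X|<1$. Put $u=2T\log y-\Delta$, and $I_a=a-(w+1)/2$ for $a=1,\dots,w$. Our equations for $w$ holes $\xi_a$ and a function $\chi$ are
\begin{align}
Y(\xi)&=(-1)^w\exp\Big[\beta(\xi+\xi^{-1}-u)+\sum_b\theta(\xi,\xi_b)+\chi(\xi)\Big],\label{Y}\\
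\chi(\xi)&=\oint_{\cal C}\partial_{\xi'}\theta(\xi,\xi')\,\log\big(1+Y(\xi')\big)\frac{d\xi'}{2\pi i},\label{chi}\\
\xi_a&=X\Big(u+T\Big[2\pi iI_a-\sum_b\theta(\xi_a,\xi_b)-\chi(\xi_a)\Big]\Big).\label{holes}
\end{align}
We solve them under the condition
\begin{equation}
B:=\beta(\Re u-2)-w\vartheta\geq B_0, \label{B}
\end{equation}
where $B_0>2$ is a large constant that depends only on $\delta$. If we work only at $\Delta=0$, then $\theta=0$ and the term $w\vartheta$ may be dropped.

Let $\Omega$ be the set of $(\xi_1,\dots,\xi_w,\chi)$ with $\xi_a\in{\cal D}$ and $\sup|\chi|<1$, where $\chi$ is holomorphic in $\cal D$ and continuous on $\overline{\cal D}$. For a point of $\Omega$ we have $|Y|\leq e^{1-B}$ on $\cal C$. The right side of (\ref{chi}) is then $O(e^{-B})$, and smaller than $1/2$. The argument of $X$ in (\ref{holes}) has real part at least $2+T(B-1)$. Therefore $\Re X^{-1}\geq1+T(B-1)$, which confines $X$ to a compact subset of $\cal D$.

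The right sides thus define a holomorphic map of $\Omega$ into a subset at positive distance from its boundary. By the Earle-Hamilton theorem \cite{EH}, such a map of a bounded domain in a complex Banach space has a unique fixed point, which is the limit of its iterates. The iterates are bounded and holomorphic in $(\Delta,u)$ near the given values, so the fixed point is holomorphic too. For real parameters, uniqueness makes it invariant under complex conjugation.

\subsection{The dominant eigenstate}

We now show that this solution gives $\Lambda_w$. Fix $\beta$, $w$ and a real $u$ obeying (\ref{B}). Let $y^2=e^{\beta(u+\Delta)}$ vary with $\Delta\in[0,\delta]$.

In (\ref{Y}), replace $\xi+\xi^{-1}$ by
\[
\eps^{-1}\log\mu(\xi)-\Delta,\qquad\mu(\xi)=\frac{1+\Delta\eps+\eps\xi}{1-\eps/\xi},
\]
and in (\ref{holes}) replace $X$ by the corresponding local inverse. As $M\to\infty$ these converge to $\xi+\xi^{-1}$ and $X$, uniformly on the compact sets involved. For large $M$ the preceding argument therefore gives a fixed point that is analytic in $\Delta$. By compactness and uniqueness it converges to the solution of (\ref{Y})--(\ref{holes}).

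At finite $M$, the function $Y$ is meromorphic in $\cal D$. Its only pole is at $\eps$ and has order $M$, and $Y(0)=0$. Since $|Y|<1$ on $\cal C$, the function $1+Y$ has exactly $M$ zeros in $\cal D$. The $\xi_a$ are among them, and they are distinct because the $I_a$ are. Call the other zeros $\zeta_1,\dots,\zeta_n$.

Integrating (\ref{chi}) by parts and taking residues gives
\[
\chi(\xi)+\sum_a\theta(\xi,\xi_a)=M\theta(\xi,\eps)-\sum_j\theta(\xi,\zeta_j).
\]
As $\mu(\xi)e^{\theta(\xi,\eps)}=-\kappa(\xi)$, it follows that
\[
Y(\xi)=(-1)^ny^{-2}\kappa(\xi)^M\prod_j\frac{R(\zeta_j,\xi)}{R(\xi,\zeta_j)} .
\]
The equations $Y(\zeta_i)=-1$ are thus the Bethe equations (\ref{BAE}).

Next write
\[
1+Y(\xi)=e^{\psi(\xi)}\,(\xi-\eps)^{-M}\prod_a(\xi-\xi_a)\prod_j(\xi-\zeta_j),
\]
with $\psi$ holomorphic in $\cal D$. The logarithm of the rational factor is holomorphic outside $\cal D$ and vanishes at infinity. It contributes nothing to $\oint\log(1+Y)\,d\xi/\xi$. Evaluating the last display at $\xi=0$, we find that the eigenvalue in (\ref{ev}) equals
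\begin{equation}
y\,\xi_1\cdots\xi_w\,\exp\oint_{\cal C}\log(1+Y)\frac{d\xi}{2\pi i\xi}. \label{cand}
\end{equation}

It remains to see that this is the dominant eigenvalue. We begin at $\Delta=0$, where $R$ is symmetric. The equation $Y=-1$ then says that $\mu=\exp(\eps u+2\pi iI/M)$, with $I\in\mathbb Z+(w+1)/2$ and $-M/2<I\leq M/2$. Each $I$ gives two roots $\xi=\sqrt\mu\,z^{\pm1}$, where
\[
z+z^{-1}=A_1\cos\frac{\pi I}M+iA_2\sin\frac{\pi I}M,\qquad A_1=\frac2\eps\sinh\frac{\eps u}2,\quad A_2=\frac2\eps\cosh\frac{\eps u}2 .
\]
Since $A_2>A_1>2$, we can choose $|z|<1$. The number $\alpha=|z|+|z|^{-1}$ satisfies
\[
\frac{A_1^2\cos^2(\pi I/M)}{\alpha^2}+\frac{A_2^2\sin^2(\pi I/M)}{\alpha^2-4}=1,
\]
so $|z|$ decreases strictly with $|I|$.

The $M$ roots $\sqrt\mu/z$ lie outside the unit disc. The zeros in $\cal D$ are therefore the other $M$ roots, and the holes are those with $|I|\leq(w-1)/2$. Consequently the $\zeta_j$ have strictly smaller modulus than all the remaining roots.

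The $2M$ waves $\phi_\xi$ are eigenvectors of one twisted one-particle operator, with distinct eigenvalues $1/\xi$. They are thus independent, and their Slater determinants form an eigenbasis of $W$ with eigenvalues of the form (\ref{ev}). So at $\Delta=0$ our vector $\Psi$ is nonzero and its eigenvalue is the dominant one.

By continuity both facts persist for small $\Delta>0$. There (\ref{cand}) equals $\Lambda_w^{(M)}$. Both are analytic in $\Delta\in[0,\delta]$, so they agree on the whole interval. Letting $M\to\infty$, we conclude that under (\ref{B})
\begin{equation}
\log\Lambda_w(y)=\log y+\sum_{a=1}^w\log\xi_a+\oint_{\cal C}\log(1+Y)\frac{d\xi}{2\pi i\xi}, \label{Lam}
\end{equation}
where $Y$ and the $\xi_a$ are the unique solution of (\ref{Y})--(\ref{holes}) in $\Omega$.

For the closed chain, $\Delta=\delta$ and $y=xQ^w$. With $\nu=2T\log x$ this gives
\begin{equation}
u=u_w:=\nu-\delta+2\eta wT,\qquad B=\beta(\nu-\delta-2)+(2\eta-\vartheta)w . \label{uw}
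\end{equation}
Note that $\nu\geq2sh$. If $s\geq1$, then $\delta\geq3$ and $2\eta>\vartheta$. Condition (\ref{B}) then holds for every $w$ as soon as $T\leq(2sh-\delta-2)/B_0$. In that region (\ref{max}) and (\ref{Lam}) give the free energy exactly. This proves (ii).

\section{The phase transitions}

Here $s$ and $\delta>2$ are again arbitrary, and $c$ denotes a positive constant. For $h$ bounded away from zero,
\[
\nu=2sh+O(Te^{-\beta h}),\qquad\partial_h\nu=2s+O(e^{-\beta h}).
\]

A configuration with $p$ down spins has at most $2p$ domain walls. Its weight at $\Delta=\delta$ is thus at most $e^{\beta\delta p}$ times its weight at $\Delta=0$. It follows that $\Lambda_w(y)/y$ is bounded by its value at $\Delta=0$ with the same $u$. We apply (\ref{Lam}) at $\Delta=0$ and use $|X(u+it)|\leq X(u)$. This gives
\begin{equation}
\Phi_w\leq\log x+w\big[\eta+\log X(u_w)\big]+O\big(e^{-\beta(u_w-2)}\big), \label{free}
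\end{equation}
uniformly in $w$, whenever $\beta(u_w-2)\geq B_0$. Recall that $X$ decreases on $(2,\infty)$ and that $X(\delta)=e^{-\eta}$.

\subsection{The saturation field}

If $2sh\geq2\delta$ and $w\geq1$, then $u_w\geq\delta+2\eta T$. For small $T$ the bracket in (\ref{free}) is at most $-cT$, and the error term is exponentially small. Hence $\varphi=\Phi_0$, and $T\varphi\to sh$ as $T\to0$. The chain is saturated.

Now let $\delta+2<2sh<2\delta$, and put $u_*=2sh-\delta\in(2,\delta)$. By (\ref{free}), $\limsup T\Phi_w\leq sh$ for every fixed $w$. In particular the open chain is saturated.

Take instead $w=\lfloor r\beta\rfloor$ with a small fixed $r>0$. Condition (\ref{B}) holds for small $T$, and (\ref{holes}) gives $\xi_a=X(u_*)+O(r)$. By (\ref{Lam}),
\begin{equation}
\liminf_{T\to0}T\varphi\geq sh+r\big[\eta+\log X(u_*)-O(r)\big]>sh . \label{gain}
\end{equation}
So the closed chain is not saturated, and its free energy differs from that of the open chain.

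Suppose that $\varphi$ were analytic on some interval $0<T<T_1$. By (\ref{max}) it would agree with a single $\Phi_w$ on a set with an accumulation point, and hence on the whole interval. This contradicts (\ref{gain}). There are thus singularities at arbitrarily low temperatures.

\subsection{The first-order lines}

Put $\lambda=2\delta-\nu$ and $r=wT$. We work in a small fixed neighbourhood of $r=\lambda=0$, and allow $\nu$ to be complex. There $B\geq c\beta$, so $\chi$ and the integral in (\ref{Lam}) are $O(e^{-c\beta})$.

The continuum form of (\ref{holes}) is
\begin{equation}
\xi(t)=X\Big(u+2\pi it-\int_{-r/2}^{r/2}\theta\big(\xi(t),\xi(t')\big)dt'\Big),\qquad u=\delta-\lambda+2\eta r . \label{cont}
\end{equation}
Consider functions that are holomorphic in a small disc $|t|<t_0$ and close to the constant $Q^{-1}$. On them the right side is a contraction with constant $O(|r|)$, also for complex $r$. Therefore
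\begin{equation}
F(r,\nu)=\eta r+\int_{-r/2}^{r/2}\log\xi(t)\,dt
\end{equation}
is holomorphic near $(0,2\delta)$.

Since $\theta$ vanishes on the diagonal, $\xi(t)=X(u+2\pi it)+O(r^2)$ on the segment of integration. Also $(\log X)'(\delta)=-1/v$. Hence
\begin{equation}
F(r,\nu)=\frac{r(\lambda-2\eta r)}v+O\big(|r|(|r|+|\lambda|)^2\big). \label{F}
\end{equation}

The points $TI_a$ are the midpoints of $w$ intervals of length $T$ that tile $[-r/2,r/2]$. By the midpoint rule, the numbers $\xi(TI_a)$ satisfy (\ref{holes}) up to $O(rT^2+Te^{-c\beta})$. The true holes are also close to $Q^{-1}$, where the right side of (\ref{holes}) at fixed $T\chi(\xi_a)$ has Lipschitz constant $O(r)$ in the maximum norm. So $\xi_a-\xi(TI_a)$ obeys the same bound. A second use of the midpoint rule, in (\ref{Lam}), yields
\begin{equation}
\Phi_w=\log x+\beta F(wT,\nu)+O(wT^2+e^{-c\beta}). \label{PhiF}
\end{equation}
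The error is holomorphic in $\nu$, so its $\nu$-derivative obeys the same bound on a smaller neighbourhood.

Let $D_w=\Phi_w-\Phi_{w-1}$ for $w\geq1$. From (\ref{F}) and (\ref{PhiF}) we get
\begin{align}
D_w&=\big[\lambda-2\eta(2w-1)T\big]/v+O\big((wT+|\lambda|)^2\big),\label{D0}\\
\partial_\nu D_w&=-1/v+O(wT+|\lambda|),\label{D1}\\
D_{w+1}-D_w&=T\big[-4\eta/v+O(wT+|\lambda|)\big].\label{D2}
\end{align}
Choose $r_0$ so small that (\ref{D1}) and (\ref{D2}) are negative for $w\leq r_0\beta$ and real $|\lambda|\leq\eta r_0$. For $w\geq r_0\beta$ we have $u_w\geq\delta+\eta r_0$. Then (\ref{free}) gives $\Phi_w<\Phi_0$ for small $T$, so these sectors do not compete.

The remaining $\Phi_w$ form a strictly concave sequence. The sector $w$ is therefore dominant exactly when $D_w\geq0\geq D_{w+1}$, the first inequality being omitted for $w=0$.

Let $w\leq r_0\beta/8$, and decrease $r_0$ if necessary. By (\ref{D0}) and (\ref{D1}), $D_w$ has exactly one zero in $|\lambda|\leq\eta r_0$, at
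\[
\lambda_w=2\eta(2w-1)T+O(w^2T^2).
\]
By (\ref{D2}), $\lambda_1<\lambda_2<\cdots$. These are the lines (\ref{lines}), and on the $w$th line $\varphi$ changes from $\Phi_{w-1}$ to $\Phi_w$. By (\ref{D1}) the magnetization $T\partial_h\varphi$ jumps by
\[
T\,|\partial_\nu D_w|\,\partial_h\nu=\frac{2sT}v\big(1+O(wT)\big),
\]
so the transition is of first order. For $w=1$ there is no scattering between holes, and (\ref{holes}) gives the sharper result $h_1=(\delta-\eta T)/s+O(e^{-c\beta})$.

Finally, fix $h$ with $0<2\delta-2sh<\eta r_0/4$. For each large $w$, (\ref{D0}) shows that $D_w$ is negative at $T=r_0/(8w)$ and positive as $T\to0$. The $w$th line is therefore crossed at some temperature $T_w>0$. By (\ref{PhiF}), $wT_w$ tends to the root $r_*$ of $\partial_rF(r,2sh)=0$, which is
\[
r_*=\frac{\delta-sh}{2\eta}+O\big((\delta-sh)^2\big).
\]
This completes the proof of (iii). In the limit $T\to0$ the steps merge, and
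\begin{equation}
\lim_{T\to0}T\varphi=sh+F(r_*,2sh)=sh+\frac{(\delta-sh)^2}{2\eta v}+O\big((\delta-sh)^3\big).
\end{equation}
The magnetization thus approaches saturation linearly in the field.

\subsection{Zero field}

We use two known inequalities. The first is $|\Tr e^A|\leq\Tr e^{(A+A^\dagger)/2}$ \cite[IX.3]{Bhatia}. Spread the twist $Q^{k+2}$ evenly, so that the hopping amplitudes are $e^{\pm\alpha}$ with $\alpha=\eta(k+2)/N$. The Hermitian part then differs from $H(1)$ by an operator of norm at most $N(\cosh\alpha-1)$. For $0\leq k\leq N-2$ we have $\alpha\leq\eta$, and so
\[
t_k(Q^{k+2})\leq e^{\beta(\delta-2)(k+2)^2/2N}\,t_k(1).
\]

The second is Gaussian domination \cite{DLS}. On an even ring,
\[
\Tr\exp\beta\sum_n\Big[\sigma_n^+\sigma_{n+1}^-+\sigma_n^-\sigma_{n+1}^+-\frac\delta8(\sigma_n^z+\sigma_{n+1}^z-b)^2\Big]
\]
is largest at $b=0$. Reversing every second spin brings it to the form treated in \cite{DLS}, with $\sigma^x,\sigma^z$ real and $\sigma^y$ imaginary. Taking $b=2k/N$ and keeping only the sector $V_k$, we get
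\[
t_k(1)\leq e^{-\beta\delta k^2/2N}\Tr e^{\beta H(1)} .
\]

The quantity $(\delta-2)(k+2)^2-\delta k^2$ is bounded above, and $t_N=1$. Dropping the negative terms of (\ref{Zk}) therefore gives
\[
Z_N\leq C(N+1)^2x^N\Tr e^{\beta H(1)},
\]
with $C$ independent of $N$. The last trace grows at the rate of the open chain with $x=1$, which is at most $\Phi_0$. The lower bound $Z_N\geq\Xi_0(x)$ from (\ref{two}) extends to $x=1$ by continuity. Thus $0\leq\varphi-\Phi_0\leq\log x$. At $h=0$ the number $x$ does not depend on $T$, and it equals $1$ for $s=1/2$. This proves (iv).

\section{Conclusion}

We have obtained the thermodynamic limit of the closed quantum group invariant Temperley-Lieb chains, and solved their winding sectors in a strong field by the Bethe ansatz. The twist $Q^{N-2p+2}$ of \cite{LG} turns out to be a bulk effect. It moves the saturation field from $(\delta+2)/2s$ to $\delta/s$, and it produces an infinite sequence of first-order transitions at positive temperature. The equivalence with the ordinary XXZ chain at finite temperature and field \cite{AK} therefore fails for this closure.

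Formula (\ref{max}) holds at all positive temperatures and fields, but we have proved the integral equations only under (\ref{B}), and the order of the transitions only near saturation. The lowest field at which transitions occur remains to be found. It would also be interesting to treat the ferromagnetic sign, and the closed $U_q[sl(n)]$ chains of \cite{KZ}, where there is a winding number for each simple root.

\end{document}
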